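\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qst}[thm]{Question}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\I}{\sqsubset}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\res}{\restriction}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On mutually internal ultrafilters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goldberg proved a converse to Kunen's Commuting Ultrapowers Lemma, once from the
Ultrapower Axiom and once from the Generalized Continuum Hypothesis: two
ultrafilters commute if each ultrapower embedding restricts to an internal
embedding of the other ultrapower. This paper determines the status of that
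theorem in ZFC. Its combinatorial part needs no extra hypothesis: for every
infinite cardinal \(\lambda\), one of two mutually internal ultrafilters is both
\(\lambda\)-indecomposable and \(\lambda^+\)-indecomposable. The converse itself
can fail, and its failure for countably complete ultrafilters is equiconsistent
with the existence of four measurable cardinals.
\end{abstract}

\section{Introduction}
An ultrapower embedding \(j_U : V\to M_U\) acts on a second ultrapower \(M_W\) in
two ways. It can be shifted there, giving \(j_W(j_U)\), or it can be restricted,
giving \(j_U\res M_W\). The shift is always definable over \(M_W\), while the
restriction usually is not. Kunen's Commuting Ultrapowers Lemma says that when
\(U\) and \(W\) live at very different scales, shift and restriction coincide, and
so each embedding is definable over the other ultrapower. The subject of this
paper is whether such mutual definability can arise in any other way.

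\begin{defn}
Let \(U\) and \(W\) be ultrafilters on \(X\) and \(Y\). The filter \(U\times W\) is
generated by the sets \(A\times B\) with \(A\in U\) and \(B\in W\). The two tensor
products are
\begin{align*}
U\ltimes W &= \{R\subseteq X\times Y : \forall^U x\ \forall^W y\ (x,y)\in R\},\\
U\rtimes W &= \{R\subseteq X\times Y : \forall^W y\ \forall^U x\ (x,y)\in R\}.
\end{align*}
We say \(U\) and \(W\) \textit{commute} if \(U\ltimes W = U\rtimes W\). We write
\(U\I W\) if \(j_U\res M_W\) is isomorphic to an internal ultrapower embedding of
\(M_W\), and call \(U\) and \(W\) \textit{mutually internal} if \(U\I W\) and
\(W\I U\).
\end{defn}

\begin{defn}
Let \(\lambda\) be an infinite cardinal. An ultrafilter \(U\) on \(X\) is
\textit{\(\lambda\)-indecomposable} if every function from \(X\) to \(\lambda\)
takes fewer than \(\lambda\) values on some set in \(U\), and
\textit{\(\lambda\)-decomposable} otherwise. It is
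\textit{\((\lambda,\eta)\)-indecomposable} if it is \(\delta\)-indecomposable for
every cardinal \(\delta\in[\lambda,\eta]\).
\end{defn}

Building on Blass's thesis \cite{Blass}, Goldberg \cite{Products} compared five
conditions on a pair of ultrafilters:
\begin{enumerate}
\item[(A)] For all infinite \(\lambda\), one of \(U,W\) is \((\lambda,2^\lambda)\)-indecomposable.
\item[(B)] \(U\times W\) is an ultrafilter.
\item[(C)] \(U\) and \(W\) commute.
\item[(D)] \(U\) and \(W\) are mutually internal.
\item[(E)] For all infinite \(\lambda\), one of \(U,W\) is \((\lambda,\lambda^+)\)-indecomposable.
\end{enumerate}
He showed in ZFC that (A) \(\Rightarrow\) (B) \(\Rightarrow\) (C) \(\Rightarrow\)
(D) and that (C) \(\Rightarrow\) (E). The implication (D) \(\Rightarrow\) (C) is
the converse to Kunen's lemma. He proved it from the Ultrapower Axiom (UA), and he
proved it again from GCH by establishing (D) \(\Rightarrow\) (E) under that
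hypothesis. Two problems remain, the first of which is pointed out after
\cite[Theorem 3.8]{Products}.

\begin{qst}\label{qst:main}
\begin{enumerate}
\item[(1)] Does ZFC prove that (D) implies (E)?
\item[(2)] Does ZFC prove that mutually internal ultrafilters commute?
\end{enumerate}
\end{qst}

The answer to the first is yes, with no completeness assumption on either ultrafilter.

\begin{thm}\label{thm:zfc}
If \(U\) and \(W\) are mutually internal ultrafilters, then for every infinite
cardinal \(\lambda\), one of them is \((\lambda,\lambda^+)\)-indecomposable.
\end{thm}

Thus the five conditions form a chain in ZFC. The argument in \cite{Products}
rests on Silver's factorization theorem, which is where GCH enters. Ours avoids
factorization. It turns a counterexample into a set in \(M_W\) that violates a
J\'onsson algebra, much as in Zapletal's proof of the Kunen inconsistency
\cite{Zapletal}.

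The answer to the second question is no. In fact, neither of the last two
implications in the chain can be reversed.

\begin{thm}\label{thm:forcing}
Suppose there are four measurable cardinals. Then in some forcing extension there
are countably complete ultrafilters \(W,U_0,U_1,U_2\) with the following properties.
\begin{enumerate}
\item[(1)] \(U_0,U_1,U_2\) have the same ultrapower, their embeddings agree on the
ordinals, and they are decomposable at the same cardinals. Each pair \((U_n,W)\)
satisfies (E), and \(W\I U_n\).
\item[(2)] \(U_0\) and \(W\) commute.
\item[(3)] \(U_1\) and \(W\) are mutually internal but do not commute. Indeed,
\(U_1\ltimes W\) and \(W\ltimes U_1\) are not Rudin-Keisler equivalent.
\item[(4)] \(U_2\not\I W\).
\end{enumerate}
\end{thm}

Under GCH, commutation and mutual internality can be read off from the cardinals
at which the two ultrafilters are decomposable. By Theorem \ref{thm:forcing}, no
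criterion of this kind exists in ZFC for either relation. The theorem also
separates the two halves of a basic consequence of UA, that any two countably
complete ultrafilters have an upper bound in the Rudin-Frol\'ik order and that
among these bounds there is a least one \cite{UA}. The pair \((U_1,W)\) has an
upper bound but no least one (Corollary \ref{cor:RF}).

The large cardinal hypothesis is optimal.

\begin{thm}\label{thm:lower}
If there is no inner model with four measurable cardinals, then (A)--(E) are
equivalent for countably complete ultrafilters.
\end{thm}

\begin{cor}
The existence of two countably complete ultrafilters that are mutually internal
and do not commute is equiconsistent with the existence of four measurable
cardinals.\qed
\end{cor}

We have not determined whether (B) implies (A) in ZFC, nor the consistency
strength of a counterexample to Question \ref{qst:main} (2) in which one
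ultrafilter may be countably incomplete.

Our forcing uses reduced powers of Cohen forcing to add generics over small
ultrapowers of the universe. Indecomposable ultrafilters on nonmeasurable
inaccessible cardinals were first forced by Sheard \cite{Sheard}, and the
connection between such ultrafilters and branches through ultrapowers of trees is
developed in \cite{LRZ}. Changing a generic to obtain several extensions of one
embedding is a method that goes back to Kunen and Paris \cite{KunenParis}. Here
two embeddings are extended at once, in such a way that we can compute how each
extension acts on the other.

\section{Preliminaries}
Results of \cite{Products} are cited by their numbers in the arXiv version of
February 2021.

\subsection{Ultrapowers and the internal relation}
We write \(\id_U\) for the point of \(M_U\) represented by the identity function.
Wellfounded ultrapowers are taken to be transitive, and a set of an illfounded
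model is identified with its extension. For ultrafilters \(U\) on \(X\) and \(W\)
on \(Y\), let
\[s_W(U) = \{A\in j_W(P(X)) : j_W^{-1}[A]\in U\}.\]

\begin{lma}[{\cite[Theorem 2.7, Lemmas 3.5--3.7]{Products}}]\label{lma:s}
\(s_W(U)\) is the \(M_W\)-ultrafilter derived from \(j_U\res M_W\) using
\([j_W\res X]_U\). Moreover \(U\I W\) if and only if \(s_W(U)\in M_W\), and \(U\)
and \(W\) commute if and only if \(s_W(U) = j_W(U)\).\qed
\end{lma}

Suppose \(U\) and \(W\) are countably complete. Then
\(j_{U\ltimes W} = j_U\circ j_W\), and \(U\I W\) means that \(j_U\res M_W\) is
literally an internal ultrapower embedding of \(M_W\). In particular, whether
\(U\I W\) depends on \(W\) only through the class \(M_W\).

\begin{thm}[Kunen; see {\cite[Theorem 2.13]{Products}}]\label{thm:kunen}
If \(U\) is a countably complete ultrafilter on \(X\) and \(W\) is
\(|X|^+\)-complete and countably complete, then \(j_U(j_W) = j_W\res M_U\) and
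\(j_W(j_U) = j_U\res M_W\).\qed
\end{thm}

\begin{lma}[{\cite[Corollary 3.13]{Products}}]\label{lma:unique}
Suppose \(U\) is countably complete and \(i,i' : M_U\to N\) are internal
ultrapower embeddings with \(i\circ j_U = i'\circ j_U\). Then \(i\) and \(i'\)
agree on the ordinals.\qed
\end{lma}

\subsection{Indecomposable ultrafilters}
A \(\lambda\)-decomposable ultrafilter is \(\cf(\lambda)\)-decomposable, and
\(U\) is \(\cf(\theta)\)-decomposable exactly when \(j_U[\theta]\) is bounded in
\(j_U(\theta)\). An ultrafilter \(U\) on \(X\) is
\textit{\((\kappa,\eta)\)-regular} if there are sets \(\rho_x\subseteq\eta\) of
size less than \(\kappa\), for \(x\in X\), such that each \(\xi<\eta\) belongs to
\(\rho_x\) for \(U\)-almost all \(x\).

\begin{thm}[Kunen-Prikry \cite{KunenPrikry}; see {\cite[Theorem 2.1]{Lipparini}}]\label{thm:KP}
Suppose \(U\) is \(\lambda^+\)-decomposable. If \(\lambda\) is regular, then \(U\)
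is \(\lambda\)-decomposable. If \(\lambda\) is singular, then \(U\) is
\(\cf(\lambda)\)-decomposable or \((\kappa,\lambda^+)\)-regular for some
\(\kappa<\lambda\).\qed
\end{thm}

\begin{thm}[Goldberg, {\cite[Theorem 3.8]{Products}}]\label{thm:regular}
If \(U\) and \(W\) are mutually internal and \(\delta\) is regular, then one of
them is \(\delta\)-indecomposable.\qed
\end{thm}

\begin{thm}[Todorcevic, \cite{Todorcevic}]\label{thm:todorcevic}
If \(\theta\) is the successor of a regular cardinal, there is a function
\(c : [\theta]^2\to\theta\) that maps \([B]^2\) onto \(\theta\) for every unbounded
\(B\subseteq\theta\).\qed
\end{thm}

\section{The internal relation in ZFC}
\subsection{A J\'onsson algebra}
The first step is to extract a J\'onsson algebra from an ultrafilter on the
successor of a singular cardinal. The unbounded family below is obtained as in
Solovay's work on singular cardinals above a strongly compact cardinal
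\cite{Solovay}, and the passage from such a family to an algebra is Shelah's
\cite{Shelah}.

\begin{lma}\label{lma:jonsson}
Suppose \(\lambda\) is singular of cofinality \(\tau\) and \(D\) is a
\(\tau\)-indecomposable uniform ultrafilter on \(\lambda^+\). Then there are
finitely many finitary operations on \(\lambda^+\) with the following properties,
where a set is called \emph{closed} if it contains \(\tau\) as a subset and is
closed under the operations.
\begin{enumerate}
\item[(1)] Every closed set that is unbounded in \(\lambda^+\) contains \(\lambda\)
as a subset.
\item[(2)] There are closed sets \(\sigma_\alpha\) of size less than \(\lambda\),
for \(\alpha<\lambda^+\), such that each \(\xi<\lambda^+\) belongs to
\(\sigma_\alpha\) for \(D\)-almost all \(\alpha\).
\end{enumerate}
\begin{proof}
By Theorem \ref{thm:KP}, there are a regular \(\kappa\) with
\(\tau<\kappa<\lambda\) and sets \(\langle\rho_\alpha:\alpha<\lambda^+\rangle\)
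witnessing that \(D\) is \((\kappa,\lambda^+)\)-regular. Fix an increasing sequence
\(\langle\lambda_i:i<\tau\rangle\), cofinal in \(\lambda\), of successors of regular
cardinals above \(\kappa\). Define \(\chi_\alpha\in\prod_i\lambda_i\) by
\(\chi_\alpha(i) = \sup(\rho_\alpha\cap\lambda_i)\).

Order \(\prod_i\lambda_i\) by eventual domination \(<^*\). Any family
\(\{h_\beta:\beta<\lambda\}\) is bounded in this order, namely by
\(i\mapsto\sup\{h_\beta(i)+1:\beta<\sup_{k<i}\lambda_k\}\). So there is a
\(<^*\)-increasing sequence \(\langle f_\alpha:\alpha<\lambda^+\rangle\) with
\(\chi_\alpha<^*f_\alpha\) for all \(\alpha\).

We claim that this sequence is unbounded. Given \(h\in\prod_i\lambda_i\), let
\(A_i = \{\alpha:h(i)\in\rho_\alpha\}\), a set in \(D\). Some \(\alpha\) lies in
\(A_i\) for unboundedly many \(i\). Otherwise the function
\(\alpha\mapsto\sup\{i+1:\alpha\in A_i\}\) maps into \(\tau\) and exceeds \(i\) on
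\(A_i\), so \(D\) is \(\tau\)-decomposable. For such an \(\alpha\), we have
\(h(i)\leq\chi_\alpha(i)<f_\alpha(i)\) for unboundedly many \(i\). This proves the
claim.

Let \(c_i:[\lambda_i]^2\to\lambda_i\) be given by Theorem \ref{thm:todorcevic}. The
operations are \((\alpha,i)\mapsto f_\alpha(i)\) and
\((i,\beta,\gamma)\mapsto c_i(\{\beta,\gamma\})\), with value \(0\) where these
expressions are undefined. For (2), let \(\sigma_\alpha\) be the least closed set
containing \(\rho_\alpha\). It has size less than \(\kappa\).

For (1), let \(T\) be closed and unbounded in \(\lambda^+\). Suppose
\(h(i) = \sup(T\cap\lambda_i)\) is less than \(\lambda_i\) for all large \(i\).
Since \(f_\alpha(i)\in T\) for \(\alpha\in T\) and \(i<\tau\), the function \(h\)
eventually bounds \(f_\alpha\) for each \(\alpha\in T\), and hence for each
\(\alpha<\lambda^+\). This contradicts the claim. So \(T\cap\lambda_i\) is unbounded
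in \(\lambda_i\) for unboundedly many \(i\), and for these \(i\), closure under
\(c_i\) gives \(\lambda_i\subseteq T\).
\end{proof}
\end{lma}

\subsection{Indecomposability at \(\lambda\) and \(\lambda^+\)}
The next theorem uses the internal relation in only one direction. The set \(T\)
in its proof plays the part that \(j_W[\lambda^+]\) plays in the derivation of
supercompactness from the internal relation in \cite{UA}.

\begin{thm}\label{thm:onesided}
Suppose \(U\I W\), \(U\) is \(\lambda^+\)-decomposable, and \(W\) is
\(\lambda\)-decomposable. Then \(U\) is \(\cf(\lambda)\)-decomposable or \(W\) is
\(\lambda^+\)-decomposable.
\begin{proof}
Assume both conclusions fail. By Theorem \ref{thm:KP}, \(\lambda\) is singular. Let
\(X\) and \(Y\) be the underlying sets of \(U\) and \(W\), and let
\(\pi:X\to\lambda^+\) witness that \(U\) is \(\lambda^+\)-decomposable. Then
\(D = \pi_*(U)\) is uniform and \(\cf(\lambda)\)-indecomposable. Fix operations and
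sets \(\sigma_\alpha\) as in Lemma \ref{lma:jonsson}. Write \(j = j_W\) and put
\[T = \{\xi\in j(\lambda^+):\xi\in j(\sigma_{\pi(x)})\text{ for \(U\)-almost all }x\}.\]

The set \(T\) belongs to \(M_W\). To see this, let \(S(x) = \sigma_{\pi(x)}\), and
for \(\xi\in j(\lambda^+)\) form in \(M_W\) the set
\(A_\xi = \{x\in j(X):\xi\in j(S)(x)\}\). Then
\(j^{-1}[A_\xi] = \{x\in X:\xi\in j(\sigma_{\pi(x)})\}\), so \(\xi\in T\) if and
only if \(A_\xi\in s_W(U)\). By Lemma \ref{lma:s}, \(s_W(U)\in M_W\).

Each \(j(\sigma_\alpha)\) is closed in the sense of \(M_W\). Since \(U\) is a filter
and the operations are finitary, \(T\) is closed as well. By Lemma
\ref{lma:jonsson} (2), \(j[\lambda^+]\subseteq T\). Since \(W\) is
\(\lambda^+\)-indecomposable, \(j[\lambda^+]\) is cofinal in \(j(\lambda^+)\).
Therefore Lemma \ref{lma:jonsson} (1), transferred to \(M_W\), gives
\(j(\lambda)\subseteq T\).

Now let \(g:Y\to\lambda\) be any function. Then \([g]_W\in T\), so
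\([g]_W\in j(\sigma_\alpha)\) for some \(\alpha\). Thus \(g\) takes fewer than
\(\lambda\) values on a set in \(W\). This contradicts the
\(\lambda\)-decomposability of \(W\).
\end{proof}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:zfc}]
Suppose each of \(U\) and \(W\) is \(\lambda\)-decomposable or
\(\lambda^+\)-decomposable. By Theorem \ref{thm:regular}, they are not both
\(\lambda^+\)-decomposable, and they are not both \(\cf(\lambda)\)-decomposable. So
by symmetry we may assume that \(U\) is \(\lambda^+\)-decomposable and \(W\) is
\(\lambda\)-decomposable. By Theorem \ref{thm:onesided}, either both are
\(\cf(\lambda)\)-decomposable or both are \(\lambda^+\)-decomposable, a
contradiction.
\end{proof}

As a consequence, Goldberg's equivalences hold under much less than GCH.

\begin{cor}
If \(2^\lambda<\lambda^{+\omega}\) for every infinite \(\lambda\), then (A)--(E)
are equivalent for all ultrafilters.
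\begin{proof}
It remains to see that (E) implies (A). By Theorem \ref{thm:KP}, a
\(\lambda^+\)-indecomposable ultrafilter is \(\lambda^{+n}\)-indecomposable for all
\(n\geq1\).
\end{proof}
\end{cor}

\section{Mutually internal ultrafilters that do not commute}
Fix measurable cardinals \(\kappa_0<\kappa_1<\lambda_0<\lambda_1\). For \(i<2\), fix
normal ultrafilters \(D_i\) on \(\kappa_i\) and \(E_i\) on \(\lambda_i\), with
embeddings \(d_i\) and \(e_i\). We compose these as functions from \(V\) to \(V\),
and write \(j(V)\) for the target model of \(j\). By Theorem \ref{thm:kunen} and
induction, if \(j\) and \(k\) are compositions of the four embeddings with no factor
in common, then
\begin{equation}\label{eq:commute}
j\circ k = k\circ j\quad\text{and}\quad j(k) = k\res j(V).
\end{equation}
Let
\[u_i = d_i\circ e_i:V\to M_i.\]
This is the embedding associated to the ultrafilter \(F_i = D_i\ltimes E_i\) on
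\(X_i = \kappa_i\times\lambda_i\). The ultrafilters \(U_n\) will extend \(F_0\), and
\(W\) will extend \(F_1\).

\subsection{The forcing}
To extend \(u_i\) to a Cohen extension, one has to supply generic values at the new
coordinates of the image forcing. Our forcing keeps such values in reserve. It also
keeps in reserve the values needed for the reserved coordinates themselves, and so on.

For a set \(A\), let \(\Delta_i(A) = e_i(A)\setminus e_i[A]\). By
\eqref{eq:commute}, \(e_0(e_1[A]) = e_1[e_0(A)]\), and similarly with the indices
exchanged. Hence
\[\Delta_0\Delta_1(A) = e_0e_1(A)\setminus\bigl(e_0[e_1(A)]\cup e_1[e_0(A)]\bigr) = \Delta_1\Delta_0(A).\]
Let \(C(A)\) be the set of partial functions from \(A\) to \(2\) of size at most
\(\kappa_1\), ordered by reverse inclusion. Let \(I = \lambda_0\times\lambda_1\). For
\(s = (m,n)\in\omega\times\omega\), define
\[N_s = \Delta_0^m\Delta_1^n(I),\qquad d^s = d_0^m\circ d_1^n,\qquad
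\Omega_s = d^s(N_s),\qquad\PP_s = d^s(C(N_s)).\]
The conditions of \(\PP_s\) are certain partial functions from \(\Omega_s\) to
\(2\). Our forcing is the full product
\[\PP = \prod_{s\in\omega\times\omega}\PP_s.\]
We write \(0 = (0,0)\), \(\eps_0 = (1,0)\), and \(\eps_1 = (0,1)\). Note that
\(N_{s+\eps_i} = \Delta_i(N_s)\) and \(d^{s+\eps_i} = d_i\circ d^s\). For
\(p\in\PP\), define \(\tau_i(p)\) by
\begin{equation}\label{eq:tau}
\tau_i(p)_s = u_i(p_s)\cup p_{s+\eps_i}.
\end{equation}

\begin{lma}\label{lma:forcing}
\(\PP\) adds no \(\kappa_1\)-sequences of ordinals, has the
\((2^{\kappa_1})^+\)-chain condition, and has size at most \(2^{\lambda_1}\).
Moreover, for \(i<2\):
\begin{enumerate}
\item[(1)] \(\Omega_{s+\eps_i}\subseteq u_i(\Omega_s)\), and for \(a\in\PP_s\), the
domain of \(u_i(a)\) is disjoint from \(\Omega_{s+\eps_i}\). In particular,
\(u_i(z)\notin\Omega_{s+\eps_i}\) for \(z\in\Omega_s\).
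\item[(2)] \(\tau_i\) is an order-preserving map from \(\PP\) to \(u_i(\PP)\), and
\(\tau_i(p)\leq u_i(p)\).
\item[(3)] If \(\mathcal D\in M_i\) is dense and open in \(u_i(\PP)\), then
\(\tau_i^{-1}[\mathcal D]\) is dense in \(\PP\).
\end{enumerate}
\begin{proof}
Fix \(i\) and let \(\mathbb R = \prod_sd^s(C(N_{s+\eps_i}))\). The ultrapower by
\(E_i\) is closed under \(\kappa_1\)-sequences and \(e_i\) has critical point above
\(\kappa_1\). So \(e_i(C(N_s)) = C(e_i(N_s))\), and \(e_i(a)\) has domain inside
\(e_i[N_s]\) for \(a\in C(N_s)\). Since \(e_i(N_s)\) is the disjoint union of
\(e_i[N_s]\) and \(N_{s+\eps_i}\), the map \((a,b)\mapsto e_i(a)\cup b\) is an
isomorphism from \(C(N_s)\times C(N_{s+\eps_i})\) onto \(e_i(C(N_s))\). Applying
\(d^{s+\eps_i}\) to these facts and using \eqref{eq:commute} gives (1). Applying
\(d^s\) instead and taking the product over \(s\), we obtain an isomorphism
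\[\Phi:\PP\times\mathbb R\to e_i(\PP),\qquad\Phi(p,r)_s = e_i(p_s)\cup r_s.\]
Now \(d_i(\mathbb R) = \prod_s\PP_{s+\eps_i}\) and \(d_i(e_i)\) is a restriction of
\(e_i\). Therefore
\begin{equation}\label{eq:Phi}
\tau_i(p) = d_i(\Phi)\bigl(d_i(p),\langle p_{s+\eps_i}:s\in\omega\times\omega\rangle\bigr),
\end{equation}
which gives (2).

For the remaining claims we pass to representatives. Each \(d^s\) is the embedding
associated to an ultrafilter \(D^s\) on a set \(K^s\) of size at most \(\kappa_1\).
We may choose these so that \(K^{s+\eps_i} = \kappa_i\times K^s\) and
\(D^{s+\eps_i} = D_i\ltimes D^s\). Let \(\tilde\PP = \prod_sC(N_s)^{K^s}\), ordered
pointwise. For \(\tilde p\in\tilde\PP\) and \(\xi<\kappa_i\), define
\([\tilde p]\in\PP\) and \(\tilde p^{\,\xi}\in\mathbb R\) by
\[[\tilde p]_s = [\tilde p_s]_{D^s},\qquad
(\tilde p^{\,\xi})_s = [\tilde p_{s+\eps_i}(\xi,\cdot)]_{D^s}.\]
Both depend on \(\tilde p\) in an order-preserving way, and every condition of
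\(\PP\) has the form \([\tilde p]\). The key point is that they can be strengthened
independently:
\begin{quote}
\((*)\) If \(p\leq[\tilde p]\) and \(r\leq\tilde p^{\,\xi}\), then there is
\(\tilde q\leq\tilde p\) with \([\tilde q] = p\) and \(\tilde q^{\,\xi} = r\).
\end{quote}
To see this, take any representative of \(p\) and alter it on null sets so that it
lies pointwise below \(\tilde p\). Then for each \(s\), replace its values on
\(\{\xi\}\times K^s\) with a representative of \(r_s\) lying pointwise below
\(\tilde p_{s+\eps_i}(\xi,\cdot)\). The set \(\{\xi\}\times K^s\) is
\(D^{s+\eps_i}\)-null, so the result still represents \(p\).

The poset \(\tilde\PP\) is isomorphic to \(C(A)\) for a set \(A\) of size at most
\(2^{\lambda_1}\). So it has size at most \(2^{\lambda_1}\) and has the
\((2^{\kappa_1})^+\)-chain condition, and both properties pass to \(\PP\). Also,
descending sequences of length at most \(\kappa_1\) in \(\tilde\PP\) have lower
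bounds. Together with \((*)\), this shows that any \(\kappa_1\) dense open subsets of
\(\PP\) have dense intersection.

Finally we prove (3). Since \(M_i\subseteq d_i(V)\), we can write
\(\mathcal D = [\xi\mapsto\mathcal D_\xi]_{D_i}\) with each \(\mathcal D_\xi\) dense
and open in \(e_i(\PP)\). Starting from a representative of any given condition,
build a descending sequence in \(\tilde\PP\), using \((*)\) at step \(\xi<\kappa_i\)
to arrange that \(\Phi([\tilde p],\tilde p^{\,\xi})\in\mathcal D_\xi\). Let
\(\tilde p\) be a lower bound of the sequence. Then
\(\Phi([\tilde p],\tilde p^{\,\xi})\in\mathcal D_\xi\) for all \(\xi\). Since
\([\xi\mapsto(\tilde p^{\,\xi})_s]_{D_i} = [\tilde p]_{s+\eps_i}\), equation
\eqref{eq:Phi} yields
\[\tau_i([\tilde p]) = \bigl[\xi\mapsto\Phi([\tilde p],\tilde p^{\,\xi})\bigr]_{D_i}\in\mathcal D.\qedhere\]
\end{proof}
\end{lma}

\subsection{The ultrafilters}
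We extend \(u_1\) using \(\tau_1\), and we extend \(u_0\) using various
modifications of \(\tau_0\). If \(a\) is a partial function into \(2\) and \(Z\) is a
set, let \(a+Z\) be the result of reversing the values of \(a\) at the points of
\(Z\).

Note that \(N_{\eps_1} = \lambda_0\times(e_1(\lambda_1)\setminus\lambda_1)\). For
each \(B\subseteq e_1(\lambda_1)\setminus\lambda_1\) in \(V\), the set
\(\{\lambda_0\}\times e_0(B)\) belongs to \(e_0(V)\) and is contained in
\(\Delta_0(N_{\eps_1}) = N_{(1,1)}\). Let
\[Z_B = d_0d_1\bigl(\{\lambda_0\}\times e_0(B)\bigr)\subseteq\Omega_{(1,1)}.\]
The map \(B\mapsto Z_B\) is injective. Since \(Z_B\in u_0d_1(V)\), the map
\(a\mapsto a+Z_B\) is an automorphism of \(u_0(\PP_{\eps_1})\) that belongs to
\(M_0\). Let \(\varphi_B\in M_0\) be the automorphism of \(u_0(\PP)\) that applies
this map in coordinate \(\eps_1\) and fixes the other coordinates, and let
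\[\tau^B = \varphi_B\circ\tau_0.\]
By Lemma \ref{lma:forcing} (1), \(\varphi_B\) fixes \(u_0[\PP]\) pointwise. So parts
(2) and (3) of that lemma hold for \(\tau^B\) in place of \(\tau_0\).

Let \(G\subseteq\PP\) be \(V\)-generic. Let \(H_B\) be the upward closure of
\(\tau^B[G]\) in \(u_0(\PP)\), and let \(H\) be the upward closure of \(\tau_1[G]\)
in \(u_1(\PP)\). By Lemma \ref{lma:forcing}, these filters are generic over \(M_0\)
and \(M_1\) and contain \(u_0[G]\) and \(u_1[G]\), respectively. So in \(V[G]\) we
can extend \(u_0\) and \(u_1\) to elementary embeddings
\[j_B:V[G]\to M_0[H_B],\qquad k:V[G]\to M_1[H],\]
with \(j_B(G) = H_B\) and \(k(G) = H\). Let \(U^B\) be the ultrafilter on \(X_0\)
derived from \(j_B\) using \(\id_{F_0}\), and let \(W\) be the ultrafilter on \(X_1\)
derived from \(k\) using \(\id_{F_1}\). Every element of \(M_0[H_B]\) is the value of
a name \(u_0(f)(\id_{F_0})\) with \(f\in V\), and so has the form
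\(j_B(g)(\id_{F_0})\) with \(g\in V[G]\). Hence \(j_B\) is the ultrapower embedding
associated to \(U^B\). Likewise \(k = j_W\). In particular these ultrafilters are
countably complete.

\begin{lma}\label{lma:spectra}
The ultrafilters \(U^B\) all have the same ultrapower, and their embeddings agree on
the ordinals. Each is decomposable exactly at \(\kappa_0\) and \(\lambda_0\), and
\(W\) is decomposable exactly at \(\kappa_1\) and \(\lambda_1\). Each pair
\((U^B,W)\) satisfies (E).
\begin{proof}
Since \(H_B = \varphi_B[H_\emptyset]\) and \(\varphi_B\in M_0\), we have
\(M_0[H_B] = M_0[H_\emptyset]\). Each \(j_B\) extends \(u_0\).

By Lemma \ref{lma:forcing}, our four cardinals remain regular limit cardinals in
\(V[G]\). The embedding \(j_B\) is discontinuous at \(\kappa_0\) and at
\(\lambda_0\). The ultrafilter \(U^B\) is \(\kappa_0\)-complete and its underlying
set has size \(\lambda_0\). Suppose \(\kappa_0<\delta<\lambda_0\) and
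\(g:X_0\to\delta\). The ordinal \([g]_{U^B}\) equals \(u_0(f)(\id_{F_0})\) for some
\(f:X_0\to\delta\) in \(V\), so \(g = f\) on a set in \(U^B\). By the completeness of
\(E_0\), \(f\) takes at most \(\kappa_0\) values on a set in \(F_0\subseteq U^B\).
Thus \(U^B\) is \(\delta\)-indecomposable. The argument for \(W\) is the same.
Condition (E) follows, since no interval \([\lambda,\lambda^+]\) contains two limit
cardinals.
\end{proof}
\end{lma}

\subsection{The two iterations}
The relationship between \(U^B\) and \(W\) is governed by the two images of \(G\),
\[j_B(k(G)) = j_B(H)\quad\text{and}\quad k(j_B(G)) = k(H_B).\]
Both are generic filters on \(u_0u_1(\PP) = u_1u_0(\PP)\).

\begin{lma}\label{lma:criterion}
If \(j_B(H) = k(H_B)\), then \(U^B\) and \(W\) commute. Moreover \(U^B\I W\) if and
only if \(j_B(H)\in M_W\).
\begin{proof}
Let \(\mathcal N_0\in V\) be the set of nice \(\PP\)-names for subsets of \(X_0\).
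Let \(\mathcal N = u_1(\mathcal N_0)\) and \(a = u_1(\id_{F_0})\). For a filter \(K\)
on \(u_0u_1(\PP)\), put
\[\mathcal U(K) = \{\dot A^H:\dot A\in\mathcal N\text{ and }a\in u_0(\dot A)^K\},\]
where superscripts denote the evaluation of names. By \eqref{eq:commute},
\(u_0\res\mathcal N = u_1(u_0\res\mathcal N_0)\in M_1\). So if \(K\in M_W = M_1[H]\),
then \(\mathcal U(K)\in M_W\).

By definition,
\(U^B = \{\dot A^G:\dot A\in\mathcal N_0\text{ and }\id_{F_0}\in u_0(\dot A)^{H_B}\}\).
Applying \(k\) gives
\[j_W(U^B) = \mathcal U(k(H_B)).\]
Next, \([k\res X_0]_{U^B} = u_0(u_1\res X_0)(\id_{F_0}) = a\) by \eqref{eq:commute},
and \(j_B(\dot A^H) = u_0(\dot A)^{j_B(H)}\). So by Lemma \ref{lma:s},
\[s_W(U^B) = \mathcal U(j_B(H)).\]
Lemma \ref{lma:s} now gives the first claim, and shows that \(j_B(H)\in M_W\) implies
\(U^B\I W\). Conversely, if \(U^B\I W\), then \(j_B\) maps \(M_W\) into itself, so
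\(j_B(H)\in M_W\).
\end{proof}
\end{lma}

These filters can be computed in the ground model. By elementarity, \(j_B(H)\) is
the upward closure of \(u_0(\tau_1)[H_B]\). As \(u_0(\tau_1)\) is order-preserving,
this is the upward closure of the set
\[\{u_0(\tau_1)(\varphi_B(\tau_0(p))):p\in G\}.\]
In the same way, \(k(H_B)\) is the upward closure of
\[\{u_1(\varphi_B)(u_1(\tau_0)(\tau_1(p))):p\in G\}.\]
By \eqref{eq:commute} and \eqref{eq:tau}, for \(q\in u_0(\PP)\) we have
\begin{equation}\label{eq:shifted}
u_0(\tau_1)(q)_s = u_1(q_s)\cup q_{s+\eps_1}.
\end{equation}
Substituting \(q = \tau_0(p)\) gives the condition \(\theta(p)\) defined by
\[\theta(p)_s = u_0u_1(p_s)\cup u_1(p_{s+\eps_0})\cup u_0(p_{s+\eps_1})\cup p_{s+\eps_0+\eps_1}.\]
This expression is symmetric in the indices \(0\) and \(1\). Therefore
\begin{equation}\label{eq:theta}
u_0(\tau_1)(\tau_0(p)) = \theta(p) = u_1(\tau_0)(\tau_1(p)).
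\end{equation}

\begin{lma}\label{lma:twist}
Let \(p\in\PP\) and \(p^B = u_0(\tau_1)(\varphi_B(\tau_0(p)))\).
\begin{enumerate}
\item[(1)] \(p^B_0 = \theta(p)_0+Z_B\).
\item[(2)] Suppose \(Z_B\) is a singleton \(\{z\}\), and let \(\psi\) be the
automorphism of \(u_0u_1(\PP)\) that reverses the value at \(z\) in coordinate \(0\).
Then \(p^B = \psi(u_1(\varphi_B)(\theta(p)))\).
\end{enumerate}
\begin{proof}
Let \(q = \tau_0(p)\). The automorphism \(\varphi_B\) changes only \(q_{\eps_1}\). By
\eqref{eq:shifted}, \(p^B\) therefore agrees with \(\theta(p)\) outside the
coordinates \(0\) and \(\eps_1\), and
\[p^B_0 = u_1(q_0)\cup(q_{\eps_1}+Z_B),\qquad
p^B_{\eps_1} = u_1(q_{\eps_1}+Z_B)\cup q_{2\eps_1}.\]
We transfer Lemma \ref{lma:forcing} (1), for \(i = 1\), to \(M_0\), using
\(u_0(u_1) = u_1\res M_0\). It shows that the domain of \(u_1(q_0)\) is disjoint from
\(u_0(\Omega_{\eps_1})\). This set contains \(Z_B\), so (1) follows.

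If \(Z_B = \{z\}\), then \(z\in u_0(\Omega_{\eps_1})\), and the same lemma shows that
\(u_1(z)\notin u_0(\Omega_{2\eps_1})\). Hence \(u_1(z)\) is not in the domain of
\(q_{2\eps_1}\), and \(p^B_{\eps_1} = \theta(p)_{\eps_1}+\{u_1(z)\}\). The
automorphism \(u_1(\varphi_B)\) reverses precisely the value at \(u_1(z)\) in
coordinate \(\eps_1\). Together with (1), this gives (2).
\end{proof}
\end{lma}

\begin{proof}[Proof of Theorem \ref{thm:forcing}]
We work in \(V[G]\). Let \(U_0 = U^\emptyset\). By \eqref{eq:theta}, both
\(j_\emptyset(H)\) and \(k(H_\emptyset)\) are generated by \(\theta[G]\). So \(U_0\)
and \(W\) commute by Lemma \ref{lma:criterion}, which proves (2). In particular
\(W\I U_0\). Every \(U^B\) has the same ultrapower as \(U_0\), so \(W\I U^B\) for all
\(B\). With Lemma \ref{lma:spectra}, this proves (1) for any choice of \(U_1\) and
\(U_2\) among the \(U^B\).

For (3), let \(B = \{\lambda_1\}\) and \(U_1 = U^B\). Then \(Z_B\) is a singleton
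\(\{z\}\). By \eqref{eq:theta} and Lemma \ref{lma:twist} (2),
\[j_B(H) = \psi[k(H_B)].\]
Both \(\psi\) and \(k(H_B)\) belong to \(M_W\). Hence \(j_B(H)\in M_W\), and
\(U_1\I W\) by Lemma \ref{lma:criterion}. On the other hand, \(k(H_B)\) is generic, so
it decides the value at \(z\) in coordinate \(0\), and \(j_B(H)\) decides it the other
way. Thus \(j_B\circ k\) and \(k\circ j_B\) disagree at \(G\). These are the
embeddings associated to \(U_1\ltimes W\) and \(W\ltimes U_1\), so the two
ultrafilters are not Rudin-Keisler equivalent. Since \(U_1\rtimes W\) is equivalent to
\(W\ltimes U_1\), the ultrafilters \(U_1\) and \(W\) do not commute.

For (4), let \(g_B = \bigcup\{q_0:q\in j_B(H)\}\). By genericity, this is a total
function from \(u_0u_1(I)\) to \(2\), and by Lemma \ref{lma:twist} (1),
\(g_B = g_\emptyset+Z_B\). So the functions \(g_B\) are distinct. If \(U^B\I W\), then
\(g_B\in M_W\) by Lemma \ref{lma:criterion}.

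Let \(\mu = (2^{\lambda_1})^V\). By the size and chain condition of \(\PP\), cardinals
from \(\mu\) on are preserved and \(2^{\lambda_1} = \mu\) in \(V[G]\). We have
\(u_0u_1(I) = j_W(u_0(I))\), and both \(u_0(I)\) and \(X_1\) have size \(\lambda_1\).
So \(M_W\) contains at most \(\mu\) functions from \(u_0u_1(I)\) to \(2\). But
\(e_1(\lambda_1)\setminus\lambda_1\) has size \(\mu\) in \(V\), so there are more than
\(\mu\) sets \(B\). Choose \(B\) with \(g_B\notin M_W\), and let \(U_2 = U^B\).
\end{proof}

\subsection{The Rudin-Frol\'ik order}
A countably complete ultrafilter \(U\) lies below a countably complete ultrafilter
\(Z\) in the \textit{Rudin-Frol\'ik order} if there is an internal ultrapower
embedding \(i:M_U\to M_Z\) with \(i\circ j_U = j_Z\).

\begin{cor}\label{cor:RF}
If there are four measurable cardinals, then in some forcing extension there are two
countably complete ultrafilters that have an upper bound in the Rudin-Frol\'ik order
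but no least upper bound.
\begin{proof}
Let \(U\) and \(W\) be countably complete, mutually internal, and noncommuting. We may
assume that their underlying sets are ordinals. The canonical embeddings
\(k_U = j_U(j_W)\) and \(k_W = j_U\res M_W\) from \(M_U\) and \(M_W\) into
\(M_{U\ltimes W}\) are internal. So \(U\ltimes W\) is an upper bound, and it is
derived from \(j_{U\ltimes W}\) using \((k_U(\id_U),k_W(\id_W))\).

Suppose \(Z\) is a least upper bound, with witnessing embeddings \(i_U\) and \(i_W\).
Let \(A\) be the ultrafilter derived from \(j_Z\) using \((i_U(\id_U),i_W(\id_W))\).
There is an internal ultrapower embedding \(h:M_Z\to M_{U\ltimes W}\) with
\(h\circ j_Z = j_{U\ltimes W}\). By Lemma \ref{lma:unique}, \(h\circ i_U\) agrees with
\(k_U\) on the ordinals, and \(h\circ i_W\) agrees with \(k_W\) on the ordinals. Hence
\(A = U\ltimes W\). By symmetry \(A = U\rtimes W\), a contradiction.
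\end{proof}
\end{cor}

\section{The consistency strength of a counterexample}
The lower bound comes from a count. Each of the two ultrafilters in a counterexample
must use at least two measurable cardinals of the core model, and they cannot share
one. The following lemma handles an ultrafilter that uses only one. It is a local form
of the approximation arguments in \cite{Combinatorial}.

\begin{lma}\label{lma:narrow}
Suppose \(\kappa\) is measurable, \(\eta<\kappa\) is an infinite cardinal, and \(W\) is
an ultrafilter on \(Y\). If every function from \(Y\) to \(\kappa\) takes at most
\(\eta\) values on a set in \(W\), then so does every function from \(Y\) to
\(P(\kappa)\).
\begin{proof}
Let \(U\) be a normal ultrafilter on \(\kappa\), and let \(y\mapsto A_y\) map \(Y\) to
\(P(\kappa)\). For each \(\xi<\kappa\) we have \(2^{|\xi|}<\kappa\). So there are sets
\(\langle t_{\xi,i}:i<\eta\rangle\) such that \(A_y\cap\xi\) is one of them for
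\(W\)-almost all \(y\). Put
\[A^i = \{\alpha<\kappa:\alpha\in t_{\xi,i}\text{ for \(U\)-almost all }\xi\}.\]
Given \(\beta<\kappa\), the \(\kappa\)-completeness of \(U\) yields \(\xi>\beta\) such
that \(t_{\xi,i}\cap\beta = A^i\cap\beta\) for all \(i<\eta\). Thus for each
\(\beta<\kappa\),
\begin{equation}\label{eq:narrow}
A_y\cap\beta\in\{A^i\cap\beta:i<\eta\}\quad\text{for \(W\)-almost all }y.
\end{equation}
Suppose \(A_y\notin\{A^i:i<\eta\}\) for \(W\)-almost all \(y\). For such \(y\), choose
\(\beta(y)<\kappa\) so that \(A_y\) differs from every \(A^i\) below \(\beta(y)\). By
hypothesis, \(\beta(y)\) is bounded below \(\kappa\) on a set in \(W\). This contradicts
\eqref{eq:narrow}.
\end{proof}
\end{lma}

Assume from now on that there is no inner model with four measurable cardinals. We use
the following standard facts \cite{Zeman,Schindler}. The core model \(K\) exists, and
for any countably complete ultrafilter \(U\), the map \(j_U\res K\) is the embedding of
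a normal linear iteration \(\langle K_\alpha,j_{\alpha\beta}\rangle\) of \(K\) by total
measures. The critical points \(\gamma_\alpha\) of this iteration increase, and every
element of \(K_\alpha\) has the form \(j_{0\alpha}(f)(\vec\gamma)\), where \(f\in K\)
and \(\vec\gamma\) is a finite sequence of critical points from earlier stages.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
By Theorem \ref{thm:zfc}, it is enough to show that (E) implies (A). Let \(U\) and
\(W\) be countably complete ultrafilters satisfying (E). We may assume that they are
nonprincipal and that their underlying sets are ordinals.

Consider the iteration that gives \(j_U\res K\). Since \(K\) has at most three
measurable cardinals, each \(\gamma_\alpha\) equals \(j_{0\alpha}(\theta_\alpha)\) for
a measurable cardinal \(\theta_\alpha\) of \(K\). As the critical points increase, the
sequence of the \(\theta_\alpha\) is nondecreasing, and
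\[\sup j_U[\theta_\alpha]\leq\gamma_\alpha<j_U(\theta_\alpha).\]
So \(U\) is \(\cf(\theta_\alpha)\)-decomposable, where the cofinality is computed in
\(V\). Let \(S_U\) be the set of all the \(\theta_\alpha\), and define \(S_W\) in the
same way. By (E), these two nonempty sets are disjoint. Hence one of them is a
singleton, say \(S_U = \{\kappa\}\).

Then \(\kappa\) is the critical point of \(j_U\), so \(\kappa\) is measurable and \(U\)
is \(\kappa\)-complete. The ordinal \(\id_U\) has the form \(j_U(f)(\vec\gamma)\) with
\(\vec\gamma\in j_U(\kappa)^n\). So \(U\) contains a set of size at most \(\kappa\).

Now consider the iteration that gives \(j_W\res K\). Let \(\eta<\kappa\) be an infinite
cardinal with \(|\theta|\leq\eta\) for all \(\theta\in S_W\cap\kappa\). Let \(\alpha\)
be the first stage with \(\theta_\alpha>\kappa\), or the final stage if there is none.
Since \(\kappa\notin S_W\), all earlier stages use elements of \(S_W\cap\kappa\). The
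rest of the iteration fixes all ordinals up to and including \(j_{0\alpha}(\kappa)\),
so \(j_W(\kappa) = j_{0\alpha}(\kappa)\). Any \(\beta<j_W(\kappa)\) therefore belongs
to \(j_{0\alpha}(\ran f)\) for some \(f\in K\) whose domain has size at most \(\eta\),
and hence belongs to \(j_W(\ran f)\). In other words, every function into \(\kappa\)
takes at most \(\eta\) values on a set in \(W\). By Lemma \ref{lma:narrow}, \(W\) is
\((\eta^+,2^\kappa)\)-indecomposable.

Let \(\lambda\) be an infinite cardinal. If \(\eta<\lambda\leq\kappa\), then \(W\) is
\((\lambda,2^\lambda)\)-indecomposable. If \(\lambda\leq\eta\), then
\(2^\lambda<\kappa\), so \(U\) is \((\lambda,2^\lambda)\)-indecomposable by
\(\kappa\)-completeness. If \(\lambda>\kappa\), then \(U\) is
\((\lambda,2^\lambda)\)-indecomposable because it contains a set of size at most
\(\kappa\). This proves (A).
\end{proof}

\begin{thebibliography}{99}
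\bibitem{Blass}
A.~R. Blass. \emph{Orderings of Ultrafilters}. PhD thesis, Harvard University, 1970.

\bibitem{Combinatorial}
G.~Goldberg. Some combinatorial properties of Ultimate \(L\) and \(V\).
arXiv:2007.04812, 2020.

\bibitem{UA}
G.~Goldberg. \emph{The Ultrapower Axiom}. De Gruyter Series in Logic and Its
Applications 10, De Gruyter, 2022.

\bibitem{Products}
G.~Goldberg. On products of ultrafilters. \emph{Journal of Symbolic Logic}, published
online 2025. arXiv:2102.04677.

\bibitem{KunenParis}
K.~Kunen and J.~B. Paris. Boolean extensions and measurable cardinals. \emph{Annals of
Mathematical Logic}, 2:359--377, 1971.

\bibitem{KunenPrikry}
K.~Kunen and K.~Prikry. On descendingly incomplete ultrafilters. \emph{Journal of
Symbolic Logic}, 36:650--652, 1971.

\bibitem{LRZ}
C.~Lambie-Hanson, A.~Rinot, and J.~Zhang. Squares, ultrafilters and forcing axioms.
arXiv:2401.15693, 2024.

\bibitem{Lipparini}
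P.~Lipparini. More on regular and decomposable ultrafilters in ZFC. \emph{Mathematical
Logic Quarterly}, 56:340--374, 2010.

\bibitem{Schindler}
R.~Schindler. Iterates of the core model. \emph{Journal of Symbolic Logic},
71:241--251, 2006.

\bibitem{Sheard}
M.~Sheard. Indecomposable ultrafilters over small large cardinals. \emph{Journal of
Symbolic Logic}, 48:1000--1007, 1983.

\bibitem{Shelah}
S.~Shelah. \emph{Cardinal Arithmetic}. Oxford Logic Guides 29, Oxford University Press,
1994.

\bibitem{Solovay}
R.~M. Solovay. Strongly compact cardinals and the GCH. In \emph{Proceedings of the
Tarski Symposium}, pages 365--372. American Mathematical Society, 1974.

\bibitem{Todorcevic}
S.~Todorcevic. Partitioning pairs of countable ordinals. \emph{Acta Mathematica},
159:261--294, 1987.

\bibitem{Zapletal}
J.~Zapletal. A new proof of Kunen's inconsistency. \emph{Proceedings of the American
Mathematical Society}, 124:2203--2204, 1996.

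\bibitem{Zeman}
M.~Zeman. \emph{Inner Models and Large Cardinals}. De Gruyter Series in Logic and Its
Applications 5, De Gruyter, 2002.
\end{thebibliography}
\end{document}
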